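\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}

\title{On the growth of braid groups and the half twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the order of growth of the braid group on $n\geq 4$ strands, with respect to the standard generators, whenever $n\equiv 0,1 \pmod 4$. The number of braids of length $k$ lies between two positive multiples of $k\rho^k$, where $\rho$ is the exponential growth rate. Hence these groups do not have purely exponential growth, unlike the positive braid monoids and the braid group on three strands.

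The factor $k$ comes from the half twist $\Delta$: for almost every coset of $\langle\Delta\rangle$, the minimal length is attained by linearly many elements. As a consequence, the exponent sum of a uniformly chosen braid of length $k$ satisfies no law of large numbers.
\end{abstract}

\section{Introduction}

The growth of positive braids is well understood. Deligne~\cite{Deligne} proved that the growth function of the positive braid monoid is the inverse of a polynomial, and Bronfman~\cite{Bronfman} computed that polynomial by a recursion. It has a unique root of least modulus, which is simple (see~\cite{AGJM}), so the number of positive braids of length $k$ is asymptotic to a constant times an exponential. Flores and Gonz\'alez-Meneses~\cite{FG} wrote the polynomial as a determinant, and identified the limit of the growth rates, as the number of strands increases, by means of the partial theta function.

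This paper concerns the \emph{group}
$$
B_n=\left\langle a_1,\ldots,a_{n-1} \; \left| \begin{array}{cl} a_ia_j=a_ja_i, & |i-j|>1 \\ a_ia_ja_i=a_ja_ia_j, & |i-j|=1 \end{array}\right.\right\rangle .
$$
Let $\ell(b)$ be the word length of $b$ in these generators, that is, the least number of crossings in a diagram of $b$. We write
$$
\alpha_k=\#\{b\in B_n;\ \ell(b)=k\},\qquad g_{B_n}(t)=\sum_{k\geq 0}\alpha_kt^k,\qquad \rho=\lim_{k\to\infty}\sqrt[k]{\alpha_k}.
$$

Much less is known here. Charney~\cite{Charney} showed that the growth function is rational if the $a_i$ are replaced by the simple braids. For the standard generators, $g_{B_3}$ was computed by Sabalka~\cite{Sabalka} and by Mairesse and Math\'eus~\cite{MM}, and $\alpha_k$ is comparable to $2^k$ in that case. For larger $n$ there are bounds on $\rho$~\cite{VNB}, and Fromentin~\cite{Fromentin} computed the first terms of $g_{B_4}$. The difficulty is that no description of the shortest words is available. Recognizing them is co-NP-complete when $n$ is part of the input~\cite{PR}.

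A group has \emph{purely exponential growth} if $\alpha_k/\rho^k$ is bounded. This holds for non-elementary hyperbolic groups~\cite{Coornaert} and, more generally, for non-elementary groups with a strongly contracting element in the Cayley graph~\cite{Yang}. The braid group modulo its center has such elements with respect to the Garside generators~\cite{CW}. However, strong contraction in mapping class groups is sensitive to the generating set~\cite{RV}, and Ding and Yang~\cite{DY} raise the question of purely exponential growth in its absence. Our main result gives the exact order of growth of $B_n$ for half of the values of $n$, including the first two unknown cases, $n=4$ and $n=5$.

\medskip\noindent
{\bf Theorem~\ref{T:main}.} {\it Let $n\geq 4$ with $n\equiv 0,1\pmod 4$. There are constants $c,C>0$ such that, for every $k\geq 1$,
$$
c\,k\,\rho^k\leq \alpha_k\leq C\,k\,\rho^k .
$$
Hence $g_{B_n}(t)$ is comparable to $(1-\rho t)^{-2}$ on $[0,1/\rho)$, and $B_n$ does not have purely exponential growth.}
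\medskip

The upper bound holds for every $n\geq4$. The congruence says that the length $\binom n2$ of the half twist $\Delta$ is even. In that case a positive permutation braid of half that length can be exchanged for a negative one of the same length, at the price of multiplying the whole braid by $\Delta^{-1}$. Exchanges of this kind are classical in the study of $3$-braids and dihedral Artin--Tits groups~\cite{Berger,Sabalka,MM}. Our task is to show that the \emph{shortest} words of a typical braid admit linearly many of them, without knowing what those words are. The result changes the picture of a typical braid:

\medskip\noindent
{\bf Corollary~\ref{C:random}.} {\it Let $n$ be as above, and choose $b$ uniformly among the braids of length $k$. The exponent sum of $b$ lies in any given interval $J$ with probability $O((1+|J|)/k)$. Moreover, the closure of $b$ has braid index $n$ with probability $1-O(1/k)$.}
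\medskip

In particular the exponent sum fluctuates on the scale $k$, whereas for a random \emph{word} it fluctuates on the scale $\sqrt k$. We do not compute $\rho$, we do not decide whether $g_{B_n}$ is rational, and for $n\equiv2,3\pmod4$ we obtain only the bounds $\rho^k\leq\alpha_k\leq Ck\rho^k$.

Several tools are adapted from earlier work. Bounding a growth series by concatenating elements through loxodromic connectors is the method of~\cite{Yang,FS}. Lemmas~\ref{L:two paths} and~\ref{L:pivot} are forms of the superlinear divergence given by acylindricity~\cite{Sisto}, and arguments of this type were used to count in arbitrary word metrics in~\cite{Choi,DY}. We also use Pliss's lemma on record times, and Proposition~\ref{P:pattern} is modelled on Kesten's pattern theorem for self-avoiding walks. These coarse methods control lengths only up to a bounded error, while we need lengths to be exactly equal. The rigidity result of Section~\ref{S:rigid} closes that gap.

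\section{Counting braids up to half twists}\label{S:cosets}

Throughout the paper $n\geq4$ is fixed, and $N=\binom n2$. Conjugation by $\Delta$ sends $a_i$ to $a_{n-i}$, so it preserves $\ell$, and $\Delta^2$ generates the center of $B_n$.

\begin{definition}
The {\bf reduced length} of a braid $b$ is $|b|=\min_{t\in\Z}\ell(b\Delta^t)$. We put
$$
T(b)=\{t\in\Z;\ \ell(b\Delta^t)=|b|\},
$$
and we call $b$ {\bf flexible} if $T(b)$ has at least two elements. A word is {\bf optimal} if its length is the reduced length of the braid it represents.
\end{definition}

Reduced length and flexibility are preserved by inversion and by multiplication by $\Delta$ on either side. The formula $d(b,b')=|b^{-1}b'|$ defines a left-invariant metric on the set of cosets $b\langle\Delta\rangle$, with finite balls. A {\bf path} is a sequence of braids in which consecutive terms, its vertices, are at distance at most $1$. The prefixes of a word form a path, which is a geodesic if the word is optimal.

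If $w_1w_2$ is optimal, then so are $w_1$ and $w_2$. Moving powers of $\Delta$ across $w_2$, we also get
\begin{equation}\label{E:sum}
T(w_1w_2)\supset T(w_1)+T(w_2).
\end{equation}
Hence an optimal word $w$ with $j$ disjoint flexible factors satisfies $\#T(w)\geq j+1$.

Order the letters $a_i^{\pm1}$ in any way. Among the optimal words representing elements of a given coset, the lexicographically biggest one will be called the {\bf lex-representative} of the coset. Let $\LL$ be the set of lex-representatives, and let $r_k$ be the number of those of length $k$.

The set $\LL$ is closed under taking factors. Indeed, if $w_1w_2w_3\in\LL$ and an optimal word $w_2'$ represents $w_2\Delta^t$, then $w_1w_2'(\Delta^{-t}w_3\Delta^t)$ gives a word of the same length in the same coset, so $w_2'$ is not bigger than $w_2$. Therefore $r_{j+k}\leq r_jr_k$.

The elements of a coset have distinct exponent sums, so at most $2k+1$ of them have length $k$. This gives
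\begin{equation}\label{E:compare}
r_k\leq\alpha_k\leq(2k+1)\sum_{j\leq k}r_j .
\end{equation}
As $B_n$ contains a nonabelian free group, $\rho>1$. It follows that $\sqrt[k]{r_k}$ tends to $\rho$ and, by submultiplicativity, that $r_k\geq\rho^k$ for all $k$.

\section{Optimal words and the curve graph}\label{S:curve}

\subsection{Topics from hyperbolic geometry}

The group $B_n/\langle\Delta^2\rangle$ acts on the curve graph $\CC$ of the disc with $n$ punctures. We need the following results.
\begin{itemize}
\item The graph $\CC$ is Gromov hyperbolic, and pseudo-Anosov braids act loxodromically on it~\cite{MaMi}.
\item The action is acylindrical~\cite{Bowditch}. In particular, for every $r$ there is $D_0$ such that, given two vertices at distance at least $D_0$, only finitely many elements move both by at most $r$.
\item The centralizer of a pseudo-Anosov element of $B_n/\langle\Delta^2\rangle$ is virtually cyclic. Two such elements with the same attracting point in $\partial\CC$ have a common positive power. Both facts follow from acylindricity; see~\cite{DGO}.
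\end{itemize}

Let $o$ be the round curve enclosing the punctures $2,\ldots,n-1$, so that $\Delta o=o$. We rescale the metric $d_\CC$ so that each generator moves $o$ by at most $1$, and we write $\|b\|=d_\CC(o,bo)$. Then $\|b\|\leq|b|$. Gromov products are taken at $o$.

\begin{lemma}\label{L:connect}
There are a finite set $F\subset B_n$ and a constant $C_0$ such that, for all $x,y\in B_n$, some $f\in F$ satisfies $\|xfy\|\geq\|x\|+\|y\|-C_0$.
\end{lemma}

\begin{proof}
Take three pseudo-Anosov braids with pairwise disjoint sets of fixed points in $\partial\CC$, and let $F$ consist of their $m$th powers. By hyperbolicity there is a constant $C_1$, independent of $m$, such that $(x^{-1}o\cdot fo)>C_1$ for at most one $f\in F$, and $(yo\cdot f^{-1}o)>C_1$ for at most one $f\in F$. Choose a remaining $f$. If $m$ is large, the middle side of the broken geodesic $o,\,xo,\,xfo,\,xfyo$ is long compared with $C_1$ and with the hyperbolicity constant. The distance between its ends is then the sum of its sides, up to a bounded error.
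\end{proof}

Given a braid $\gamma$, the {\bf level} of $z\in B_n$ with respect to $\gamma$ is
$$
\pi(z)=(zo\cdot\gamma o)=\tfrac12\left(\|z\|+\|\gamma\|-\|z^{-1}\gamma\|\right).
$$
It depends only on the cosets of $z$ and $\gamma$, and it changes by at most $1$ at each step of a path. The triangle inequality gives
\begin{equation}\label{E:level}
\|\gamma\|-\|z^{-1}\gamma\|\leq\pi(z)\leq\|z\| .
\end{equation}
The next lemma says that two paths which climb quickly through the same levels come close to each other in the group.

\begin{lemma}\label{L:two paths}
There are a constant $D$ and a nondecreasing function $\Phi$ with the following property, for every $\gamma$, every real $s$ and every integer $m\geq1$. Suppose that two paths, whose lengths add up to $L$, start at levels $\leq s$ and end at levels $\geq s+mD$. Then the first path has a vertex, of level strictly between $s$ and $s+mD$, at distance at most $\Phi(L/m)$ from the second path.
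\end{lemma}

\begin{proof}
Fix a geodesic from $o$ to $\gamma o$, parametrized by arc length. Approximating four points by a tree, we find $\delta\geq1$, depending only on $\CC$, such that if $\pi(z_1)\leq\lambda-\delta$ and $\pi(z_2)\geq\lambda+\delta$, then every geodesic from $z_1o$ to $z_2o$ has a vertex within $\delta$ of the point of parameter $\lambda$. Let $D_0$ be the acylindricity constant for $r=4\delta$, and put $D=D_0+4\delta+1$.

Consider the intervals $[s+jD+1,\,s+(j+1)D]$, for $0\leq j<m$. For each path and each interval, take the subpath which ends at the first vertex of level $\geq s+(j+1)D$, and starts at the last previous vertex of level $\leq s+jD+1$. The level of this starting vertex exceeds $s+jD$. The subpaths for distinct $j$ share no step, so for some $j$ both have length at most $L/m$. Call their endpoints $z_1,z_2$ and $z_1',z_2'$.

For each of the finitely many vertices $bo$ with $|b|\leq L/m$, fix a geodesic from $o$ to $bo$. Let $V$ be the finite set of vertices of these geodesics. The points of parameters $s+jD+1+\delta$ and $s+(j+1)D-\delta$ are $D_0+2\delta$ apart. They lie within $\delta$ of $z_1p_1$ and $z_1p_2$ respectively, for some $p_1,p_2\in V$, and also within $\delta$ of $z_1'p_1'$ and $z_1'p_2'$, for some $p_1',p_2'\in V$. Hence $b=z_1^{-1}z_1'$ satisfies
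$$
d_\CC(bp_1',p_1)\leq2\delta,\qquad d_\CC(bp_2',p_2)\leq2\delta,\qquad\text{where } d_\CC(p_1,p_2)\geq D_0 .
$$
If $b$ and $\tilde b$ satisfy these conditions for the same four vertices, then $\tilde bb^{-1}$ moves $p_1$ and $p_2$ by at most $4\delta$. So, modulo the center, $b$ belongs to a finite set which depends only on $L/m$. This bounds $d(z_1,z_1')=|b|$.
\end{proof}

\subsection{Counting cosets}

The {\bf weight} of a subset of $\LL$ will be the sum of $\rho^{-|w|}$ over its words $w$.

\begin{proposition}\label{P:weight}
There is $\kappa\geq1$ such that the set $\{w\in\LL;\ \|w\|\leq r\}$ has weight at most $\kappa(r+1)$, for every $r\geq0$.
\end{proposition}

\begin{proof}
It suffices to bound uniformly the weight of $A=\{x\in\LL;\ j\leq\|x\|<j+1\}$. Fix a braid $z$ with $\|z\|\geq D+1+2C_0$, and let $m_0$ bound the length of $fzf'$ for $f,f'\in F$. Given $x\in A$ and $y\in\LL$, two applications of Lemma~\ref{L:connect} provide $f,f'\in F$ such that $\gamma=xfzf'y$ satisfies
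$$
\|\gamma\|\geq\|x\|+\|y\|+D+1,\qquad |\gamma|\leq|x|+|y|+m_0 .
$$
By~(\ref{E:level}), a path of length at most $m_0$ goes from $x$, of level $\leq j+1$, to $xfzf'$, of level $\geq j+1+D$. By Lemma~\ref{L:two paths}, all the words $x$ leading to a given coset $\gamma\langle\Delta\rangle$ are within $\Phi(2m_0)+2m_0$ of each other. Once $x$, $f$ and $f'$ are known, the coset of $y$ is determined. So the map $(x,y)\mapsto\gamma\langle\Delta\rangle$ has fibers of size at most some $N_0$, independent of $j$. For $0<t<1/\rho$ we obtain
$$
t^{m_0}\Big(\sum_{x\in A}t^{|x|}\Big)\Big(\sum_{k\geq0}r_kt^k\Big)\leq N_0\sum_{k\geq0}r_kt^k<\infty .
$$
Cancelling, and letting $t$ tend to $1/\rho$, the weight of $A$ is at most $N_0\rho^{m_0}$.
\end{proof}

\begin{corollary}\label{C:upper}
For every $n\geq4$ and $k\geq0$, one has $\rho^k\leq r_k\leq4\kappa^2\rho^k$. Hence there is $C$ such that $\rho^k\leq\alpha_k\leq Ck\rho^k$ for every $k\geq1$.
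\end{corollary}

\begin{proof}
Since $\|w\|\leq|w|$, we have $\sum_{j\leq k}r_j\rho^{-j}\leq\kappa(k+1)$. So $r_j\leq2\kappa\rho^j$ for more than half of the indices $j\in\{0,\ldots,k\}$, and this holds for both $j$ and $k-j$ for some $j$. Then $r_k\leq r_jr_{k-j}\leq4\kappa^2\rho^k$. Now apply~(\ref{E:compare}).
\end{proof}

\subsection{Pivots}

\begin{definition}
Fix $\gamma$, and let $p_0=1,p_1,p_2,\ldots$ be a finite path. The vertex $p_i$ is a {\bf $K$-pivot} if
$$
\pi(p_{j'})-\pi(p_j)\geq\frac{j'-j}{K}-K\qquad\text{whenever } j\leq i\leq j'.
$$
\end{definition}

\begin{lemma}\label{L:pivot}
Given $K\geq1$ and $A\geq0$, there is $R=R(K,A)$ with the following property. If $p_i$ is a $K$-pivot, and the path of an optimal word $w$ goes from $1$ to a braid within $A$ of $p_e$, for some $e\geq i$, then this path passes within $R$ of $p_i$.
\end{lemma}

\begin{proof}
Let $A'=\max\{A,\Phi(3KD)\}$, and call an index $j$ \emph{close} if $p_j$ is within $A'$ of the path of $w$. The indices $0$ and $e$ are close. Let $j\leq i$ be the greatest close index and $j'\geq i$ the least one, and put $L=j'-j$. No index strictly between them is close.

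As $w$ is optimal, a portion of its path of length at most $L+2A'$, possibly read backwards, goes from a level $\leq\pi(p_j)+A'$ to a level $\geq\pi(p_{j'})-A'$. So does the path $p_j,\ldots,p_{j'}$. Put
$$
m=\left\lfloor\frac{L/K-K-2A'}{D}\right\rfloor .
$$
If $L$ exceeds a constant $L_0$ depending only on $K$ and $A'$, then $m\geq1$ and $(2L+2A')/m\leq3KD$. In that case Lemma~\ref{L:two paths}, with $s=\pi(p_j)+A'$, gives a close index strictly between $j$ and $j'$, a contradiction. Hence $L\leq L_0$, and we take $R=L_0+A'$.
\end{proof}

\section{A braid whose neighbors are flexible}\label{S:rigid}

From now on $n\equiv0,1\pmod4$, so $N$ is even. We will construct a word $G$ such that every optimal word which runs near $G$ is flexible.

\subsection{Construction}

Let $c_{ij}(b)$ be the number of crossings, counted with signs, between the strands of $b$ starting at positions $i<j$. Then $c_{ij}(b\Delta^t)=c_{ij}(b)+t$. On pure braids, $c_{ij}$ is a homomorphism with even values.

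We choose a permutation $\varpi$ of $\{1,\ldots,n\}$ with exactly $N/2$ inversions, such that $\varpi(i)>\varpi(i+1)$ if and only if $i$ is even. To see that it exists, let $p=\lceil n/2\rceil$, and assign the values $1,\ldots,p$ to the odd positions. The pairs of positions of distinct parity contribute $\binom p2$ inversions, and the other pairs can contribute any number from $0$ to $\binom p2+\binom{n-p}2$. For $n\geq4$, the number $N/2$ lies in the resulting range.

Put $\varepsilon_{ij}=1$ if $(i,j)$ is an inversion of $\varpi$, and $\varepsilon_{ij}=-1$ otherwise. Then $\sum\varepsilon_{ij}=0$ and $\varepsilon_{i,i+1}=(-1)^i$. Each sign occurs at some pair with $j\geq i+2$, because $N/2>\lfloor n/2\rfloor$. The function
$$
\lambda(b)=\sum_{i<j}\varepsilon_{ij}\,c_{ij}(b)
$$
satisfies $\lambda(b\Delta)=\lambda(b)\leq\ell(b)$, and therefore $\lambda(b)\leq|b|$. So \emph{a word is optimal if every crossing between the strands $i$ and $j$ has sign $\varepsilon_{ij}$, for all $i<j$.}

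Let $u$ be a reduced word for the positive permutation braid whose crossings are the inversions of $\varpi$, and let $\bar u$ be the reversed word. We define
$$
X_i=a_i^{2(-1)^i},\qquad h=\prod_{i\text{ even}}X_i\ \prod_{i\text{ odd}}X_i,\qquad g=u\bar u,\qquad G=G_M=h^Mg\,h^M .
$$
For instance, if $n=4$ then $\varpi=(2,4,1,3)$, $h=a_2^2a_1^{-2}a_3^{-2}$ and $g=a_2a_1a_3a_3a_1a_2$.

The braids $h$ and $g$ are pure. By the above criterion, the word $G$ is optimal, and so is every word obtained from it by commutations. In particular $|h^m|=|m|\,|h|$ for all $m\in\Z$. Both $\bar u$ and $\bar u\Delta^{-1}$ have length $N/2$, so $g$ is flexible.

The $X_i$ are Dehn twists about the round curves enclosing two consecutive punctures. These curves fill the disc. Those of even index are disjoint, those of odd index are disjoint, and the two families are twisted in opposite directions. Hence $h$ is pseudo-Anosov, by the construction of Thurston and Penner~\cite{Penner}.

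\begin{lemma}\label{L:quasi}
The images in $\CC$ of the paths of the words $G_M$ are quasi-geodesics, with constants independent of $M$.
\end{lemma}

\begin{proof}
Up to translation, these paths are contained in the bi-infinite path $\cdots hh\,g\,hh\cdots$. Its image is a union of two quasi-geodesic rays, which converge to the attracting points of $h^{-1}$ and $ghg^{-1}$. It is enough to check that these points are distinct. If they were equal, we would have $gh^rg^{-1}=h^{-s}\Delta^{2t}$ with $r,s>0$. But $\lambda$ is positive on the left side and negative on the right side.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{L:centralizer}
A pure braid $z$ which commutes with $h^m$, for some $m\geq1$, belongs to $\langle h,\Delta^2\rangle$.
\end{lemma}

\begin{proof}
The centralizer is virtually cyclic modulo the center, so $z^r=h^s\Delta^{2t}$ with $r\geq1$. Then $r\,c_{13}(z)=2t$ and $r\,c_{12}(z)=2t-2s$. As $c_{13}(z)$ and $c_{12}(z)$ are even, $r$ divides $t$ and $s$. The pure braid group is bi-orderable~\cite{KR}, so its roots are unique, and $z=h^{s/r}\Delta^{2t/r}$.
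\end{proof}

\begin{proposition}\label{P:rigid}
Let $z\in B_n$, $m\geq1$ and $t\in\Z$. Suppose that $z^{-1}h^mz\Delta^t$ is represented by a word $v$ of length $m|h|$. Then
$$
z\in h^s\,e\,\langle\Delta\rangle,
$$
where $s\in\Z$ and $e$ is a prefix of a word obtained from $h^n$ by commutations.
\end{proposition}

\begin{proof}
Give the label $i$ to the strand of $v$ which continues the $i$th strand of $z$. The signed number of crossings in $v$ between the labels $i$ and $j$ is $c_{ij}(h^m)+t$. Multiplying these numbers by $\varepsilon_{ij}$ and adding, we get $m|h|$, the length of $v$. So every crossing between $i$ and $j$ has sign $\varepsilon_{ij}$. For $j\geq i+2$ this gives $\varepsilon_{ij}t\geq0$. Both signs occur, so $t=0$. Therefore only consecutive labels cross in $v$, and each consecutive pair crosses $2m$ times.

\emph{The positions of the strands.} Two non-consecutive labels keep their left-right order along $v$. When $i$ and $i+1$ cross, every other strand is on the same side of both. Hence the order of a non-consecutive pair is unchanged if we alter one of its labels by $1$, provided the pair remains non-consecutive. All these pairs can be connected in this way to the pair $(1,n)$. Replacing $z$ with $z\Delta$ and $v$ with $\Delta^{-1}v\Delta$ if necessary, we can assume that $i$ is to the left of $j$ whenever $j\geq i+2$.

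At every moment, then, the arrangement of the labels is a product of disjoint transpositions $(i,i+1)$. It follows that each crossing between $i$ and $i+1$ is the letter $a_i^{(-1)^i}$, and that no letter $a_{i\pm1}^{\pm1}$ occurs while these two labels are inverted.

\emph{Rearranging the word.} Let $y$ be the product of the commuting letters $a_i^{(-1)^i}$ corresponding to the pairs which are inverted at the beginning of $v$. The same pairs are inverted at the end of $v$, and $z_0=zy^{-1}$ is pure. In the word $yv$, each letter which inverts a pair can be commuted next to the letter which restores it, or to the end of the word if there is no such letter. Thus $yv=v'y$, where $v'$ is a positive word in the $X_i$ containing each of them $m$ times, and
$$
v'=z_0^{-1}h^mz_0 .
$$
Delete all strands except $i,i+1,i+2$, and divide by the center. This maps the pure braid group onto the free group with basis $X_i,X_{i+1}$, and kills the other $X_j$. The image of $v'$ is a positive word conjugate to $(X_iX_{i+1})^m$, so it is a cyclic permutation of that word. Hence $X_i$ and $X_{i+1}$ alternate in $v'$, for every $i$.

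\emph{The conjugating element.} Choose integers $\eta_i\equiv i\pmod2$, with minimum $0$ or $1$, such that $\eta_{i+1}=\eta_i+1$ if $X_i$ appears in $v'$ before $X_{i+1}$, and $\eta_{i+1}=\eta_i-1$ otherwise. Then $\eta_i\leq n-1$. Let $h'$ be the product of the $X_i$, in order of increasing $\eta_i$. Non-commuting factors appear in the same order in $v'$ and in $(h')^m$, so $v'=(h')^m$.

Think of the infinite word $hhh\cdots$ as having one factor $X_i$ at each height $j\geq0$ with $j\equiv i\pmod2$, written by increasing height. Let $q$ be the product of the factors with $j<\eta_i$. Up to commutations, both $hq$ and $qh'$ are the product of the factors with $j\leq\eta_i$, and this product is a prefix of $h^n$. So $h'=q^{-1}hq$, and $z_0q^{-1}$ commutes with $h^m$. By Lemma~\ref{L:centralizer},
$$
z=z_0y\in h^sqy\,\langle\Delta\rangle
$$
for some $s$. Finally, if $a_i^{\pm1}$ is a letter of $y$, then $X_i$ appears in $v'$ before $X_{i-1}$ and $X_{i+1}$. So $y$ is a prefix of $h'$ up to commutations, and we can take $e=qy$.
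\end{proof}

\begin{definition}
A word $w$ {\bf $R$-follows} $G$ if some left translate of the path of $G$ has all its vertices within distance $R$ of the path of $w$.
\end{definition}

\begin{proposition}\label{P:follow}
Given $R$, for all sufficiently large $M$, every optimal word which $R$-follows $G_M$ is flexible.
\end{proposition}

\begin{proof}
Translate so that the path of $G$ starts at $1$, and let $w_0,w_1,\ldots$ be the translated path of the optimal word $w$. Fix representatives for the finitely many cosets of reduced length at most $R$. For $0\leq i\leq M$ there are an index $j_i$ and one of these representatives $z_i$ such that $w_{j_i}\in h^iz_i\langle\Delta\rangle$. As $w$ is optimal,
$$
|j_i-j_0|=i\,|h|+\theta_i,\qquad\text{where }|\theta_i|\leq2R .
$$
If $M$ is large, there are $i<i'$ in the interval $[R+n,\,M-R-2n]$ for which $z_i=z_{i'}$, $\theta_i=\theta_{i'}$, and $j_i-j_0$ and $j_{i'}-j_0$ have the same sign. Put $m=i'-i$ and $z=h^{-i}w_{j_i}$. The portion of the path going from $w_{j_i}$ to $w_{j_{i'}}$, read backwards if necessary, is a word of length exactly $m|h|$ which represents $z^{-1}h^mz\Delta^t$ for some $t$.

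By Proposition~\ref{P:rigid}, $z\in h^se\langle\Delta\rangle$. Since $|z|\leq R$, we have $|s|\leq R+n$, so $0\leq i+s\leq M-n$. Hence $w_{j_i}$ lies in the coset of $h^{i+s}e$, which is a prefix of a word obtained from $h^M$ by commutations.

The same argument applies to the second copy of $h^M$ in $G$. So there is an optimal word $e_1e_2\,g\,e_3e_4$, obtained from $G$ by commutations, such that the path $w_0,w_1,\ldots$ meets the cosets of $e_1$ and of $e_1e_2ge_3$. The word $e_2ge_3$ is flexible by~(\ref{E:sum}). Up to inversion and to multiplication by powers of $\Delta$ on both sides, it represents the same braid as a factor of $w$. That factor is flexible, and by~(\ref{E:sum}) so is $w$.
\end{proof}

\section{Growth of braid groups}\label{S:growth}

\subsection{Most lex-representatives are flexible}

Let $\LL^0$ be the set of words of $\LL$ which are not flexible, and let $r_k^0$ be the number of those of length $k$. By~(\ref{E:sum}), $\LL^0$ is closed under taking factors, so $r^0_{j+k}\leq r^0_jr^0_k$.

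Put $\eta=1/(8\kappa)$, where $\kappa$ is given by Proposition~\ref{P:weight}. We call a word $x\in\LL^0$ {\bf straight} if
$$
\|x\|-\|x'\|\geq\eta\,(|x|-|x'|)\qquad\text{for every prefix $x'$ of $x$.}
$$
Let $S_k$ be the weight of the set of straight words of length at most $k$. We will bound $S_k$ from above by concatenating straight words, and then from below under the assumption that $\LL^0$ is large.

\begin{lemma}\label{L:straight}
One has $S_k^2=O(k)$.
\end{lemma}

\begin{proof}
Let $G=G_M$, where $M$ will be chosen later. Given straight words $x$ and $y$, Lemma~\ref{L:connect} provides $f,f'\in F$ such that
$$
\gamma=x\,f\,G\,f'\,y^{-1}\qquad\text{satisfies}\qquad\|\gamma\|\geq\|x\|+\|G\|+\|y\|-2C_0 .
$$
Let $P$ be the path of this word, using fixed words for the elements of $F$. We will show that, for a suitable $M$, the map $(x,y)\mapsto\gamma\langle\Delta\rangle$ has fibers of bounded size. This suffices: we have $|\gamma|\leq|x|+|y|+m_1$ for a constant $m_1$, so Proposition~\ref{P:weight} bounds $S_k^2$ by a constant times $\kappa(2k+m_1+1)$.

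In what follows, the terms $O(1)$ do not depend on $x$, $y$ or $M$. By Lemma~\ref{L:quasi} and the Morse lemma, $\|G'\|+\|(G')^{-1}G''\|=\|G''\|+O(1)$ whenever $G'$ is a prefix of $G''$ and $G''$ is a prefix of $G$. Using~(\ref{E:level}) and the straightness of $x$ and $y$, we obtain the following estimates for the levels along $P$.
\begin{enumerate}
\item The vertex $r$ steps before the end of $x$ has level at most $\|x\|-\eta r$.
\item If $G'$ is a prefix of $G$, the vertex $xfG'$ has level $\|x\|+\|G'\|+O(1)$.
\item The vertex $r$ steps after $xfGf'$ has level at least $\|x\|+\|G\|+\eta r-O(1)$.
\end{enumerate}
Together with Lemma~\ref{L:quasi}, these estimates show that every vertex $xfG'$ is a $K$-pivot of $P$, for some $K$ \emph{independent of $M$}. We now put
$$
A=\Phi(5D/\eta),\qquad R=R(K,A),
$$
and we choose $M$ large enough for Proposition~\ref{P:follow} to hold with this $R$, and for $\|G\|\geq2C_0+D$.

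Suppose that $(x,y)$ and $(\tilde x,\tilde y)$ lead to the same coset, with $\|\tilde x\|\geq\|x\|$. The two pairs define the same level function. We claim that $\Lambda=\|\tilde x\|-\|x\|-\|G\|$ is bounded above.

Assume that $\Lambda>0$. Consider the first $\lceil\Lambda/\eta\rceil$ steps of $P$ after $xfGf'$, and the last $\lceil\Lambda/\eta\rceil$ steps of the path of $\tilde x$. If fewer steps are available, take all of them. Both paths start at levels $\leq\|x\|+\|G\|+O(1)$ and end at levels $\geq\|\tilde x\|-O(1)$. This follows from the three estimates, and from the facts that $\pi(1)=0$ and $\pi(\gamma)=\|\gamma\|\geq\|\tilde x\|$. So, if $\Lambda$ is large, Lemma~\ref{L:two paths} gives a prefix of $\tilde x$ which is within $A$ of a vertex of $P$ located after $G$. By Lemma~\ref{L:pivot}, the path of this prefix passes within $R$ of every vertex $xfG'$. Thus $\tilde x$ $R$-follows $G$, and it is flexible by Proposition~\ref{P:follow}. This contradicts $\tilde x\in\LL^0$, and proves the claim.

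The vertices $x$ and $\tilde x$ have levels at most $\|\tilde x\|$. By the claim and the third estimate, the paths of the two pairs go from these vertices to levels $\geq\|\tilde x\|+D$ in a bounded number of steps. (If one of the paths ends earlier, its last vertex has level $\|\gamma\|\geq\|\tilde x\|+D$.) By Lemma~\ref{L:two paths}, $d(x,\tilde x)$ is bounded.

So each fiber involves a bounded number of words $x$. Given $x$, $f$ and $f'$, the coset $y^{-1}\langle\Delta\rangle$ is determined. Since $\Delta^2$ is central, this leaves at most two possibilities for $y$.
\end{proof}

\begin{proposition}\label{P:pattern}
The sequence $r_k^0/\rho^k$ takes arbitrarily small values.
\end{proposition}

\begin{proof}
By submultiplicativity, it is enough to find one $k\geq1$ with $r_k^0<\rho^k$. Suppose there is none. Then the words of $\LL^0$ of length at most $k$ have weight at least $k+1$. By Proposition~\ref{P:weight}, those with $\|w\|\leq2\eta k$ have weight at most $k/4+\kappa$. Hence, for $k$ large, the set
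$$
W=\{w\in\LL^0;\ |w|\leq k,\ \|w\|>2\eta k\}
$$
has weight at least $k/2$.

Let $w\in W$, and let $w_j$ be its prefix of length $j$. The sequence $\|w_j\|-\eta j$ starts at $0$, ends above $\eta k$, and increases by at most $1$ at each step. So it reaches a new maximum at least $\eta k$ times, and at each of these times $w_j$ is straight. The remaining suffix belongs to $\LL$. Counting these factorizations with their weights, we get
$$
\frac k2\cdot\eta k\leq S_k\cdot\kappa(k+1).
$$
Then $S_k$ grows at least linearly, which contradicts Lemma~\ref{L:straight}.
\end{proof}

\subsection{The order of growth}

We now have everything needed for the main result.

\begin{theorem}\label{T:main}
Let $n\geq 4$ with $n\equiv 0,1\pmod 4$. There are constants $c,C>0$ such that, for every $k\geq 1$,
$$
c\,k\,\rho^k\leq \alpha_k\leq C\,k\,\rho^k .
$$
Hence $g_{B_n}(t)$ is comparable to $(1-\rho t)^{-2}$ on $[0,1/\rho)$, and $B_n$ does not have purely exponential growth.
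\end{theorem}

\begin{proof}
The upper bound is in Corollary~\ref{C:upper}, which also gives $r_j\leq\kappa_1\rho^j$ for all $j$, with $\kappa_1=4\kappa^2$. By Proposition~\ref{P:pattern}, there is $m\geq1$ such that $r_m^0\leq\rho^m/(16\kappa_1)$.

Cut each word of $\LL$ of length $k$ into $q=\lfloor k/m\rfloor$ blocks of length $m$ and a remainder. There are at most $2^q$ choices for the set of blocks which are not flexible. So the number of words in which at least $q/2$ blocks are not flexible is at most
$$
2^q\left(\frac1{16\kappa_1}\right)^{q/2}\kappa_1^{q/2}\,\kappa_1\,\rho^k=\kappa_1\,2^{-q}\rho^k .
$$
Since $r_k\geq\rho^k$, all but an exponentially small proportion of the words $w\in\LL$ of length $k$ have more than $q/2$ flexible blocks. For such a word, $\#T(w)>q/2$ by~(\ref{E:sum}). The braids $w\Delta^t$, for $w\in\LL$ of length $k$ and $t\in T(w)$, are all distinct and have length exactly $k$. Hence $\alpha_k\geq q\rho^k/4$ for $k$ large. Decreasing $c$ takes care of the remaining values of $k$.
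\end{proof}

In particular, if $g_{B_n}$ is rational for one of these values of $n$, its pole at $1/\rho$ has order exactly two.

\begin{corollary}\label{C:random}
Let $n$ be as above, and choose $b$ uniformly among the braids of length $k$. The exponent sum of $b$ lies in any given interval $J$ with probability $O((1+|J|)/k)$. Moreover, the closure of $b$ has braid index $n$ with probability $1-O(1/k)$.
\end{corollary}

\begin{proof}
Let $\varphi:B_n\to\mathbb R$ be a function such that $\varphi(b\Delta^2)-\varphi(b)$ is a nonzero constant. Each coset of $\langle\Delta\rangle$ contains $O(1+|J|)$ braids with $\varphi(b)\in J$. The braids of length $k$ lie in $O(\rho^k)$ cosets, by Corollary~\ref{C:upper}. So, by Theorem~\ref{T:main}, the probability that $\varphi(b)\in J$ is $O((1+|J|)/k)$.

This applies to the exponent sum. It also applies to the fractional Dehn twist coefficient $\omega$, which satisfies $\omega(b\Delta^2)=\omega(b)+1$. Feller and Hubbard~\cite{FH} proved that the closure of $b\in B_n$ has braid index $n$ whenever $|\omega(b)|>n-1$. Taking $J=[1-n,\,n-1]$ gives the second statement.
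\end{proof}

Thus every limit distribution of the exponent sum divided by $k$ has a bounded density. The same holds for every homogeneous quasimorphism which does not vanish on $\Delta$.

When $n\equiv2,3\pmod4$, the lengths of $b$ and $b\Delta$ have different parity. If the function $t\mapsto\ell(b\Delta^t)$ were convex for every $b$, it would take each value at most twice, and Corollary~\ref{C:upper} would imply that $\alpha_k$ is comparable to $\rho^k$. So a polynomial factor in these cases would require a failure of convexity, which our argument does not provide. This leaves the following problem.

\medskip\noindent
{\bf Question:} {\it For which $n\equiv2,3\pmod4$ does $B_n$ have purely exponential growth with respect to the standard generators?}

\end{document}
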